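\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Separating Quantum Convolutional Neural Networks from their classical surrogates on spin chains with a hidden string symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exponential separation between training a quantum convolutional neural network (QCNN) and training any classical surrogate of it. The data are labelled ground-state ensembles of an $N$-qubit dimerised spin chain with a string interaction. On these data, gradient descent from a uniformly random initialisation trains a logarithmic-depth QCNN to small loss with polynomially many shots. The loss has no barren plateau and is classically simulable on average. Nevertheless, every learner that reaches small loss with $M$ measurements, each acting jointly on at most $t$ copies and arranged in $r$ rounds of feedback, obeys $r(t+\log M)=\Omega(N)$. A surrogate built from a single data acquisition therefore needs exponentially many copies, whatever its truncation rule or encoding, and even if it measures a linear number of copies jointly. For single-copy measurements we match the bound, so that $\Theta(N/\log N)$ rounds are necessary and sufficient for polynomial cost. No complexity assumption is used.
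\end{abstract}

\maketitle

\section{Introduction}

Quantum convolutional neural networks (QCNNs) classify many-body states by alternating local gates with pooling steps that discard qubits~\cite{cong}. They avoid barren plateaus on suitable inputs~\cite{pesah}, but at random parameters their output is typically captured by few-body observables~\cite{angrisani,bermejo}. This suggests a cheaper workflow. The input states are measured once, for instance with classical shadows~\cite{hkp}, and the network is then trained classically by truncated Pauli backpropagation~\cite{rudolph,cerezo}.

Bermejo \emph{et al.}~\cite{bermejo} found that this workflow succeeds on the standard benchmarks. They asked whether simulability at random parameters extends to a successful training run, and called for datasets on which a QCNN works while its surrogates do not. Bespalova \emph{et al.}~\cite{source} then compared the two on correlated chains of up to twelve qubits. Their main finding is that surrogate trainability depends strongly on the model and does not follow from accuracy at the optimum: tight cutoffs suffice for a Heisenberg chain and fail for a Fermi-Hubbard chain. They suggested other encodings, Majorana propagation and fermionic shadows as remedies. It remained open whether such a failure can persist at large size for every choice of surrogate.

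Earlier rigorous results address parts of this question. Truncated gradients can provably mislead an optimiser, but that bias can be removed by another classical algorithm~\cite{spps}. Some constructions resist surrogates by embedding a cryptographic problem~\cite{cerezo,jerbi,gilfuster}. Measure-first protocols have unconditional limitations~\cite{gyurik}, in a task that does not involve gradient training. In state learning, adaptive two-copy measurements can exponentially outperform non-adaptive two-copy measurements~\cite{cgz}. The closest results are those of Goldar \emph{et al.}, who separate adaptive from non-adaptive single-copy measurements, first for Pauli bases on a prefix-structured family~\cite{goldar1} and then for arbitrary single-copy measurements, using one round of adaptation~\cite{goldar2}. The adaptive strategies in these works are designed for the task, and their lower bounds cover at most two copies at a time.

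In this work, we show that gradient descent on a QCNN achieves such a separation by itself, from a random start. The separation holds against joint measurements on $\Omega(N)$ copies, and against single-copy learners that return to the device $o(N/\log N)$ times. A matching protocol gives a trade-off between rounds and copies, of the kind asked for in Ref.~\cite{cgz}. Our dataset contains string correlations of every length, so that each string helps to learn the next. This idea is borrowed from the staircase and curriculum mechanisms of classical learning theory~\cite{abbe1,abbe2} and is related to the prefix family of Ref.~\cite{goldar1}.

The paper is organised as follows. Section~\ref{sec:methods} defines the QCNN, its training and the class of surrogates. Section~\ref{sec:models} introduces the spin chain. Section~\ref{sec:results} treats QCNN training, the accuracy of truncation, and surrogate optimisation. Section~\ref{sec:conclusion} discusses the scope of the results. The longer proofs are in the appendices.

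\section{Methods}
\label{sec:methods}

\subsection{QCNN training}
\label{methods:qcnn}

\paragraph{QCNN architecture.}
The $N=2L$ qubits form dimers $(A_j,B_j)$, $j=1,\dots,L$. The first layer applies the same trainable gate $V_j\in SU(2)$ to both qubits of dimer $j$. It then applies a CNOT from $B_j$ to $A_j$ and an $X$ gate on $A_j$, and discards $B_j$. We define the unit vector $\bm m_j$ by $V_j^\dagger ZV_j=\bm m_j\cdot\bm\sigma$.

The remaining layers merge adjacent blocks of dimers along a binary tree, each block having one active qubit. Suppose that the right block of a merge begins at dimer $j$. We apply $e^{-i\varphi_jY}$ to the left qubit, controlled on the right qubit. We then apply a CNOT from left to right and discard the right qubit. Each $j=2,\dots,L$ labels exactly one merge. A balanced tree gives a QCNN of depth $O(\log N)$, and our theorems hold for every tree.

The last qubit is measured in the $Z$ basis. We write $O(\bm\theta)$ for this observable propagated back to the input, where $\bm\theta=(V_j,\varphi_j)$, and $f_\rho(\bm\theta)=\Tr[O(\bm\theta)\rho]$ for the output.

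\paragraph{Training objective and optimisation.}
The training set consists of $2L$ states $\rho_{k,y}$, with $k=1,\dots,L$ and label $y=\pm1$. The loss of an observable $O$ is the mean squared error
\begin{equation}
\lambda(O)=\frac1{2L}\sum_{k,y}\big(\Tr[O\rho_{k,y}]-y\big)^2 ,
\label{eq:loss}
\end{equation}
so that $O=0$ has loss $1$. We initialise each $V_j$ from the Haar measure and each $\varphi_j$ uniformly in $[0,2\pi)$, all independently.

In each step we write the single-qubit gates as $e^{-i(\xi_jX+\xi_j'Y)/2}V_j$ and estimate the gradient of $\lambda$ in the angles $(\xi_j,\xi'_j,\varphi_j)$ at $\xi_j=\xi_j'=0$. All angles are updated at once with learning rate $\eta=1/4$, and the small rotations are absorbed into $V_j$. This is gradient descent with $\bm m_j$ moving on the sphere. Outputs are estimated from a finite number of shots. Their derivatives are estimated as the difference of the outputs at shifts $\pm\pi/4$, a rule that is exact on our data. Every step uses the whole training set, with no curriculum or layerwise schedule.

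\subsection{Classical surrogates}
\label{methods:surrogates}

The input states are available only as physical copies, as they would be in a quantum simulation experiment. We describe a learner by the way it measures them.

An \emph{$(r,t,M)$ protocol} has $r$ rounds. At the start of a round it fixes a list of measurements, using its own randomness and the outcomes of earlier rounds. Each measurement is an arbitrary POVM on at most $t$ fresh copies of training states of its choice, possibly of different states. Only classical outcomes are kept, and at most $M$ measurements are made in total. Classical computation is unlimited. The protocol ends by describing an observable $\hat O$ with $\|\hat O\|\le1$, for example $O(\bm\theta)$ at the parameters it has found. We allow $\hat O$ to be run on a quantum device, so only the training has to be classical.

The shadow-based surrogates of Refs.~\cite{bermejo,source} have $r=t=1$, for any weight, frequency or coefficient cutoff. The same holds for path sampling~\cite{spps} or Majorana propagation~\cite{miller} fed with Pauli or fermionic shadows~\cite{zhao}, in any fixed encoding. Bell sampling has $r=1$ and $t=2$. Training the QCNN for $T$ steps is a protocol with $r=T$ and $t=1$.

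\section{Models}
\label{sec:models}

Each dimer carries a hidden unit vector $\bm n_j$. The rotation of dimer $j$ by $\pi$ about an axis $\bm n$ is
\begin{equation}
U_j(\bm n)=e^{i\pi\bm n\cdot(\bm S_{A_j}+\bm S_{B_j})}=-(\bm n\cdot\bm\sigma)_{A_j}(\bm n\cdot\bm\sigma)_{B_j}.
\end{equation}
It is traceless, squares to the identity, and obeys $\Tr[U_j(\bm m)U_j(\bm n)]=4(\bm m\cdot\bm n)^2$. It leaves the singlet $\ket s$ invariant for every $\bm n$. With the strings $G_k=\prod_{j\le k}U_j(\bm n_j)$, we consider the Hamiltonians
\begin{equation}
H_{k,y}=\sum_{j>k}\bm S_{A_j}\cdot\bm S_{B_j}-y\,G_k .
\end{equation}
The training states are their zero-temperature Gibbs states, that is, the uniform mixtures of their ground states:
\begin{equation}
\rho_{k,y}=\tau_k\,(I+yG_k),\qquad \tau_k=(I/4)^{\otimes k}\otimes\big(\ket s\!\bra s\big)^{\otimes(L-k)} .
\label{eq:data}
\end{equation}
They are easy to prepare. The first $2k$ spins point randomly along $\pm\bm n_j$, subject to one parity constraint, and the other dimers are singlets.

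All labels are eigenvalues of one hidden symmetry $G=G_L$, since $G\rho_{k,y}=y\rho_{k,y}$. The learner knows Eq.~\eqref{eq:data} but not the axes. Our upper bounds hold for every choice of axes. Our lower bounds hold on average over independent uniformly random axes.

\section{Results}
\label{sec:results}

\subsection{QCNN training}

On this dataset the output of the network factorises, as shown in Appendix~\ref{app:circuit}.

\begin{lemma}
\label{lem:output}
For every tree and all parameters, $f_{\rho_{k,y}}(\bm\theta)=y\,p_k$, where
\begin{equation}
p_k=\prod_{j=1}^k(\bm m_j\cdot\bm n_j)^2\prod_{j=2}^k\sin^2\varphi_j .
\label{eq:pk}
\end{equation}
If $\bm m_j=\pm\bm n_j$ and $\sin^2\varphi_j=1$ for all $j$, then $O(\bm\theta)=G$.
\end{lemma}

Hence $\lambda=L^{-1}\sum_k(1-p_k)^2$. At random parameters $p_k$ is typically exponentially small in $k$. The sign of the exact output is then correct but cannot be read from polynomially many shots, which is why we judge learners by their loss. The gradient for distant dimers is also exponentially small at first. However, once the first $k-1$ dimers are aligned, the states $\rho_{k,\pm}$ supply an inverse-polynomial gradient for dimer $k$.

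\begin{theorem}
\label{thm:train}
Let $0<\varepsilon,\delta\le1/2$ and fix any axes. Run the training of Sec.~\ref{methods:qcnn} for $T=\Theta(L^5\delta^{-3}+L^3\varepsilon^{-3})$ steps, with the constant and the number of shots given in Appendix~\ref{app:descent}. It uses $\mathrm{poly}(N,1/\varepsilon,1/\delta)$ single copies, and with probability at least $1-\delta$ the final parameters satisfy
\begin{equation}
\|O(\bm\theta)-G\|\le4\varepsilon ,\qquad\text{and hence}\qquad\lambda\le16\varepsilon^2 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:descent}. Because the guarantee is in operator norm, it extends beyond the training set. A single shot labels any eigenstate of $G$ correctly with probability at least $1-2\varepsilon$. This includes every non-degenerate ground state of a Hamiltonian that commutes with $G$, such as an anisotropic Heisenberg chain written in local frames with $z$ axes $\bm n_j$.

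\subsection{Truncation accuracy at random parameters}

Before training, the model passes the usual tests of trainability and simulability.

\begin{proposition}
\label{prop:start}
Draw $\bm\theta$ as in Sec.~\ref{methods:qcnn}, and let $1\le w<L$.
\begin{enumerate}
\item[(i)] There is no barren plateau: $\operatorname{Var}\lambda\ge1/(9L^2)$.
\item[(ii)] There is an explicit observable $O_w(\bm\theta)$ on the first $2w$ qubits, of norm one, with $\E\max_{k,y}|\Tr[(O-O_w)\rho_{k,y}]|\le6^{-w}$.
\item[(iii)] For the sequential tree, in which every left block is a single dimer, dropping all Pauli strings of weight above $2w$ changes $O(\bm\theta)$ by at most $6\,(0.82)^w$ in expected operator norm.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The overlap $c=|\bm m_1\cdot\bm n_1|$ is uniform on $[0,1]$. The conditional mean $L\,\E[\lambda\,|\,c]$ is $(1-c^2)^2$ plus a non-increasing function of $c$. Two non-increasing functions of $c$ have non-negative covariance. Therefore $L^2\operatorname{Var}\lambda\ge\operatorname{Var}(1-c^2)^2=128/315-(8/15)^2>1/9$.

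(ii) Obtain $O_w$ by setting $\varphi_j=0$ for $j>w$. By Eq.~\eqref{eq:recZ} below, it acts only on the first $w$ dimers. By Lemma~\ref{lem:output}, its output is $yp_k$ for $k\le w$ and zero otherwise. The largest error is $p_{w+1}$, whose mean is $6^{-w}/3$.

(iii) Iterating Eq.~\eqref{eq:recZ} writes $O$ as a sum of tensor products, each with one factor $\mathsf Z_i$ or $\mathsf X_i$ on every dimer of a prefix $1,\dots,j$. Such a product has norm one and a definite Pauli weight of at most $2j$. For given $j$, the absolute values of the coefficients have total mean at most $\kappa^{j-1}$, where $\kappa=\E(\sin^2\varphi+|\sin\varphi\cos\varphi|)=1/2+1/\pi$. Only terms with $j>w$ can be dropped, so the mean error is at most $\kappa^w/(1-\kappa)$.
\end{proof}

Taking $w=O(\log N)$ in (ii), one round of polynomially many random Pauli measurements reproduces the loss to inverse-polynomial accuracy at most parameter values. Training leaves this regime. Indeed, $\rho_{L,+}$ and $\rho_{L,-}$ agree on every Pauli string of weight below $N$, and the trained network tells them apart.

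\subsection{Optimisation using classical surrogates}

\paragraph{Lower bound.}
We now bound every protocol of Sec.~\ref{methods:surrogates}. Define the margin of its output on strings of length $k$ by
\begin{equation}
\mu_k=\tfrac12\Tr[\hat O(\rho_{k,+}-\rho_{k,-})]=\Tr[\hat O\,\tau_kG_k].
\end{equation}

\begin{theorem}
\label{thm:lower}
For every $(r,t,M)$ protocol, every integer $b\ge1$ and every $k$ with $(r+1)b\le k\le L$,
\begin{equation}
\E|\mu_k|\le M\,2^t\,(2/3)^{b/2}.
\label{eq:margin}
\end{equation}
Consequently, a protocol with expected loss at most $1/4$ satisfies
\begin{equation}
t+\log_2M\ \ge\ 0.29\Big\lfloor\frac{N}{4(r+1)}\Big\rfloor-2 .
\label{eq:tradeoff}
\end{equation}
If $r(t+\log M)=o(N)$, the expected loss is at least $1-o(1)$.
\end{theorem}

The proof rests on the following bound, derived in Appendix~\ref{app:twirl}. Its right-hand side does not depend on how many qubits share each axis, and this is what allows $t$ to be linear in $N$.

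\begin{lemma}
\label{lem:twirl}
Let $s_1,\dots,s_b\ge1$, let $W$ be a fixed unitary on a finite-dimensional space, and let
\[
Q=(\bm n_1\cdot\bm\sigma)^{\otimes s_1}\otimes\dots\otimes(\bm n_b\cdot\bm\sigma)^{\otimes s_b}\otimes W
\]
have independent uniformly random axes. If $D$ is the total dimension, every fixed POVM $\{E_o\}$ satisfies
\begin{equation}
\E\,\frac1D\sum_o|\Tr[E_oQ]|\le(2/3)^{b/2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use a hybrid argument over rounds, in the spirit of pointer-chasing bounds~\cite{nw}, to show that a round advances by at most $b$ dimers. We may fix the private randomness of the protocol.

Let $\mathcal W_\ell=\{(\ell-1)b+1,\dots,\ell b\}$. Call a copy of $\rho_{k',y}$ used in round $\ell$ \emph{long} if $k'\ge\ell b$. Let $\mathcal E_\ell$ be the experiment in which each long copy in rounds $1,\dots,\ell$ is secretly replaced by $\tau_{k'}$. The real experiment is $\mathcal E_0$.

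In both $\mathcal E_{\ell-1}$ and $\mathcal E_\ell$, the states measured before round $\ell$ involve only axes with $j<(\ell-1)b$. Condition on the record of those rounds and on all axes outside $\mathcal W_\ell$. The measurements of round $\ell$ are then fixed, while the axes in $\mathcal W_\ell$ are still independent and uniform.

Consider one of these measurements, acting on copies $\rho_{k_i,y_i}$. Put $\tau=\bigotimes_i\tau_{k_i}$. For a set $S$ of copies, let $G_S$ act as $y_iG_{k_i}$ on each $i\in S$ and as the identity elsewhere. The measured state is $\tau\sum_SG_S$, and the replacement removes exactly the terms in which $S$ contains a long copy.

For such an $S$, the operator $G_S$ contains $\bm n_j\cdot\bm\sigma$ at least twice for every $j\in\mathcal W_\ell$. It acts only on qubits where $\tau$ is maximally mixed. Taking the expectation of each $E_o$ in the singlets of $\tau$ gives a POVM on the maximally mixed qubits. Lemma~\ref{lem:twirl}, with the signs and all other factors absorbed into $W$, now gives
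\begin{equation}
\E\sum_o|\Tr[E_o\,\tau G_S]|\le(2/3)^{b/2}.
\label{eq:oneS}
\end{equation}
There are at most $2^t$ sets $S$. The replacement therefore changes the outcome distribution by at most $2^{t-1}(2/3)^{b/2}$ in mean total variation distance.

Given the axes and the earlier record, the outcomes within a round are independent, so these distances add. Later rounds act identically in $\mathcal E_{\ell-1}$ and $\mathcal E_\ell$. The joint laws of the axes and the full record in these two experiments thus differ by at most $\E[M_\ell]\,2^{t-1}(2/3)^{b/2}$. Here $M_\ell$ is the number of measurements in round $\ell$, and it has the same law as in $\mathcal E_r$. Summing over $\ell$, the distance between $\mathcal E_0$ and $\mathcal E_r$ is at most $M2^{t-1}(2/3)^{b/2}$.

In $\mathcal E_r$, the output $\hat O$ and the axes outside $\mathcal W_{r+1}$ are jointly independent of the axes in $\mathcal W_{r+1}$. Apply Eq.~\eqref{eq:oneS} to the single term $\tau_kG_k$ and the POVM $(I\pm\hat O)/2$. Since $\Tr[\tau_kG_k]=0$, it gives $\E|\mu_k|\le(2/3)^{b/2}$ in $\mathcal E_r$. As $|\mu_k|\le1$, in the real experiment $\E|\mu_k|\le(1+M2^{t-1})(2/3)^{b/2}$, which implies Eq.~\eqref{eq:margin}.

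Finally, convexity of the square gives $\lambda\ge L^{-1}\sum_k(1-\mu_k)^2$. Let $\beta$ be the right-hand side of Eq.~\eqref{eq:margin}. If $\beta\le1/2$ and $(r+1)b\le L$, then
\begin{equation}
\E\lambda\ge\Big(1-\frac{(r+1)b}{L}\Big)(1-2\beta).
\end{equation}
Take $b=\lfloor L/(2r+2)\rfloor$, noting that Eq.~\eqref{eq:tradeoff} is trivial if this is zero. Then $\E\lambda\le1/4$ forces $\beta\ge1/4$, and Eq.~\eqref{eq:tradeoff} follows from $\frac12\log_2\frac32>0.29$. For the last claim, take $b=\lceil\sqrt{(t+\log M)L/r}\rceil$, for which $\beta\to0$ and $rb/L\to0$.
\end{proof}

In particular, a one-round surrogate with $t\le N/100$ needs $2^{\Omega(N)}$ copies to reach a loss that the QCNN reaches with polynomially many. Lower bounds for multi-copy measurements are known for other tasks~\cite{cchl,noller,ye}. In those results, larger joint measurements provide the advantage. Here the advantage comes from feedback on single copies.

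\paragraph{A matching protocol.}
The exponent $N/r$ can be attained by refreshing the measurement bases between rounds.

\begin{theorem}
\label{thm:upper}
Let $1\le r\le L$ and $0<\varepsilon,\delta\le1/2$. There is an $(r,1,M)$ protocol with
\begin{equation}
M=O\big(9^{\lceil L/r\rceil}L^3\varepsilon^{-2}\log(L/\delta)\big)
\end{equation}
that finds parameters with $\|O(\bm\theta)-G\|\le2\varepsilon$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Each round treats the next $b=\lceil L/r\rceil$ dimers. Suppose that, for all $j\le j_0$, we know $\bm m_j$ within angle $\varepsilon/L$ of $\pm\bm n_j$. Then $P=\prod_{j\le j_0}(\bm m_j\cdot\bm n_j)^2\ge3/4$.

For $j_0<k\le\min(j_0+b,L)$ and $\alpha,\alpha'\in\{x,y,z\}$, take a copy of $\rho_{k,+}$. Measure $U_j(\bm m_j)$ on the dimers $j\le j_0$. On each dimer $j_0<j<k$, measure $U_j(\bm e_j)$ for an independent random coordinate axis $\bm e_j$. On dimer $k$, measure $-\sigma^\alpha\otimes\sigma^{\alpha'}$. Multiply the product of the outcomes by $3^{k-j_0-1}$. Since $\E(\bm e_j\cdot\bm n_j)^2=1/3$, the result has mean $Pn_k^\alpha n_k^{\alpha'}$, and its modulus is below $3^b$.

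By Hoeffding's inequality, $O(9^bL^2\varepsilon^{-2}\log(L/\delta))$ copies give this entry to accuracy $\varepsilon/(20L)$, except with probability $\delta/(9L)$. The symmetrised estimate of $P\bm n_k\bm n_k^{\mathsf T}$ then has error at most $e=3\varepsilon/(20L)$ in operator norm. Let $\bm m_k$ be its top eigenvector, whose eigenvalue is at least $P-e\ge1/2$. Projecting the eigenvalue equation orthogonally to $\bm n_k$ shows that its angle $\vartheta$ to $\pm\bm n_k$ obeys $\sin\vartheta\le2e$. Hence $\vartheta\le\varepsilon/L$, which continues the induction. At the end set all $\varphi_j=\pi/2$ and use Eq.~\eqref{eq:normPhi} below.
\end{proof}

\paragraph{Cost implications.}
At fixed small $\varepsilon$ and $\delta$, Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the optimal number of single copies is $2^{\Theta(N/r)}$, up to polynomial factors. Polynomial cost is therefore possible with $O(N/\log N)$ rounds, and impossible with $o(N/\log N)$ rounds. Some restriction on $t$ is unavoidable, because one joint measurement on polynomially many copies can carry out the whole protocol of Theorem~\ref{thm:upper} with $r=L$.

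\paragraph{The role of entangling gates.}
The protocol of Theorem~\ref{thm:upper} needs feedback but only single-qubit measurements. A small change of the model makes entangling operations necessary too. Conjugate the data by a CZ gate on every dimer, giving states $\tilde\rho_{k,y}$, and add the same fixed layer to the front of the QCNN. Theorems~\ref{thm:train}--\ref{thm:upper} carry over, with $G$ conjugated accordingly and with two-qubit measurements in Theorem~\ref{thm:upper}.

\begin{proposition}
\label{prop:local}
There is a constant $\chi<1$ with the following property. A learner is given the axes, the training states, and $M$ copies of $\tilde\rho_{L,y}$ for a uniformly random $y$. If it makes only single-qubit measurements, with unlimited adaptivity, it guesses $y$ with average probability at most $\frac12(1+M\chi^L)$.
\end{proposition}

The proof, in Appendix~\ref{app:local}, uses the partial-transpose method of quantum data hiding~\cite{dlt,ew}. The trained QCNN solves the same task with one copy.

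\section{Discussion and Conclusion}
\label{sec:conclusion}

We have studied whether the training of a QCNN can always be moved to a classical computer once the input states have been measured. Three conclusions follow. First, gradient descent from a random start can provably carry a QCNN from a simulable regime to an observable of weight $N$. Second, the failure of surrogate training seen numerically in Ref.~\cite{source} can, for suitable data, be exponential and common to all one-round surrogates with $t\le N/100$. No cutoff, encoding or classical optimiser repairs it. Third, the missing resource is feedback, and for single-copy learners we have determined how much of it is needed.

The scope of these results is limited in several ways. The dataset was designed for the purpose, and the states are mixed and noiseless. The network shares a rotation within each dimer and has some fixed gates, so it is not the circuit of Ref.~\cite{source}. The polynomial in Theorem~\ref{thm:train} has a high degree, which we have not optimised. The lower bound counts measurements on unknown states, and would not apply to a learner given their preparation circuits.

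We also make no claim that the Fermi-Hubbard data of Ref.~\cite{source} are hard in this sense. If a few-body Hamiltonian has a unique ground state and an inverse-polynomial gap, any state with nearly the same few-body marginals has nearly the same energy, and hence high fidelity with it. One round of local shadows then determines the state, and any remaining obstruction is computational. A bound like ours thus needs degeneracy, very small gaps or many-body terms. Natural next steps are to find such staircases in physically occurring mixed states, and to extend Theorem~\ref{thm:train} to networks in which every two-qubit gate is trainable.

\appendix

\section{Backpropagation through the QCNN}
\label{app:circuit}

For a block $v$, let $\mathsf Z_v$ and $\mathsf X_v$ be the $Z$ and $X$ operators of its active qubit, propagated back to the input. For a single dimer,
\begin{equation}
\mathsf Z_j=U_j(\bm m_j),\qquad \mathsf X_j=(V_j^\dagger XV_j)_{A_j}\otimes I_{B_j}.
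\end{equation}
Let $v$ merge a left block $v_0$ and a right block $v_1$ with angle $\varphi$. The final CNOT maps $Z\otimes I$ to itself and $X\otimes I$ to $X\otimes X$. For the controlled rotation we use $e^{i\varphi Y}Ze^{-i\varphi Y}=\cos2\varphi\,Z-\sin2\varphi\,X$ and $Xe^{-i\varphi Y}=e^{i\varphi Y}X=\cos\varphi\,X+\sin\varphi\,Z$. This gives
\begin{align}
\mathsf Z_v&=\mathsf Z_{v_0}\otimes(\cos^2\!\varphi\,I+\sin^2\!\varphi\,\mathsf Z_{v_1})-\sin\varphi\cos\varphi\;\mathsf X_{v_0}\otimes(I-\mathsf Z_{v_1}),\label{eq:recZ}\\
\mathsf X_v&=(\cos\varphi\,\mathsf X_{v_0}+\sin\varphi\,\mathsf Z_{v_0})\otimes\mathsf X_{v_1}.\label{eq:recX}
\end{align}
When $\sin^2\varphi=1$ we have $\mathsf Z_v=\mathsf Z_{v_0}\otimes\mathsf Z_{v_1}$, which proves the second claim of Lemma~\ref{lem:output}.

Both $\tau_k$ and $\tau_kG_k$ are products over dimers of factors $I/4$, $U_j(\bm n_j)/4$ or $\ket s\!\bra s$. Each of these factors has zero trace against $\mathsf X_j$. By Eq.~\eqref{eq:recX}, $\mathsf X_v$ contains $\mathsf X_j$ on the last dimer of $v$ as a tensor factor. The second term of Eq.~\eqref{eq:recZ} therefore never contributes.

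For such a product $\omega$, with part $\omega_v$ on block $v$, put $e_v=\Tr\omega_v$ and $z_v=\Tr[\mathsf Z_v\omega_v]$. Then
\begin{equation}
e_v=e_{v_0}e_{v_1},\qquad z_v=z_{v_0}\,(e_{v_1}\cos^2\!\varphi+z_{v_1}\sin^2\!\varphi).
\end{equation}
The three possible factors have $(e_j,z_j)$ equal to $(1,0)$, $(0,(\bm m_j\cdot\bm n_j)^2)$ and $(1,1)$, respectively.

For $\omega=\tau_k$, the value at the root is proportional to $z_1=0$. For $\omega=\tau_kG_k$, a right block that begins after dimer $k$ has $e=z=1$ and contributes a factor $1$. A right block that begins at $j\le k$ has $e=0$ and contributes $z_{v_1}\sin^2\varphi_j$. The value at the root is thus $p_k$, which completes the proof of Lemma~\ref{lem:output}.

\section{Convergence of gradient descent}
\label{app:descent}

\paragraph{Coordinates.}
Write the $2L-1$ factors of $p_L$ as $\cos^2\vartheta_i$, with $\vartheta_i\in[0,\pi/2]$. For an axis, $\vartheta_i$ is the angle from $\bm m_j$ to the nearer of $\pm\bm n_j$. For a merge, it is the distance from $\varphi_j$ to $\pi/2+\pi\mathbb Z$. In both cases we call $j=j(i)$ the level of the factor. Let $\Phi=\sum_i\vartheta_i\le\pi L$.

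Moving one parameter to its target changes the circuit by at most $\vartheta_i$ in operator norm, and so changes $O$ by at most $2\vartheta_i$. By Lemma~\ref{lem:output},
\begin{equation}
\|O(\bm\theta)-G\|\le2\Phi .
\label{eq:normPhi}
\end{equation}
We will show that $\Phi\le2\varepsilon$ after $T$ steps, with the choices
\begin{equation}
u=\frac{\delta}{8L},\qquad \gamma=\frac{\min(\varepsilon^3/L,\,u^3)}{8L},\qquad T=\Big\lceil\frac{4L}{\gamma}\Big\rceil,\qquad \zeta=\frac{\min(u,\,\varepsilon/(2L))}{T}.
\end{equation}

\paragraph{Initialisation.}
Each initial $\cos\vartheta_i$ is below $2u$ with probability at most $2u$. Except with probability $4Lu=\delta/2$, all of them are at least $2u$.

\paragraph{Shot noise.}
By Eq.~\eqref{eq:pk}, each output depends on any one angle $x$ as $a_0+a_1\cos(2x-x_0)$. Its derivative is therefore exactly $f(x+\pi/4)-f(x-\pi/4)$. With $3L-1$ angles and $2L$ states, a step needs fewer than $12L^2$ outputs. Estimate each one from $\lceil50\zeta^{-2}\ln(48L^2T/\delta)\rceil$ fresh shots. The total number of copies is then polynomial in $N$, $1/\varepsilon$ and $1/\delta$.

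By Hoeffding's inequality and a union bound, all estimates in all steps are accurate to $\zeta/5$, except with probability $\delta/2$. In $\partial\lambda=L^{-1}\sum_{k,y}(f-y)\,\partial f$, each term then has error at most $6\zeta/5$. With $\eta=1/4$, the update of each angle has error at most $3\zeta/5$. The update of each $\bm m_j$, viewed as a tangent vector, has error at most $3\sqrt2\,\zeta/5<\zeta$. We assume from now on that both good events occur.

\paragraph{One step.}
The loss depends on each parameter only through $\vartheta_i$, and increases with it. An exact step therefore moves the parameter along the geodesic towards its target, by the distance
\begin{equation}
d_i=\frac14\frac{\partial\lambda}{\partial\vartheta_i}=\frac{\tan\vartheta_i}{L}\sum_{k\ge j(i)}p_k(1-p_k).
\end{equation}
Since $p_k\le\cos^2\vartheta_i$ in this sum, $0\le d_i\le\sin\vartheta_i\cos\vartheta_i\le\vartheta_i$, so there is no overshoot. The exponential maps of the sphere and the circle are $1$-Lipschitz. The noisy step thus obeys
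\begin{equation}
\vartheta_i^{\rm new}\le\vartheta_i-d_i+\zeta .
\label{eq:step}
\end{equation}
By induction, $\cos\vartheta_i\ge2u-T\zeta\ge u$ throughout the run. Also, the noise adds at most $2LT\zeta\le\varepsilon$ to $\Phi$ in total.

\paragraph{Progress.}
We claim that $\Phi>\varepsilon$ implies $\sum_id_i\ge\gamma$. Let $k$ be the first level with $\sum_{j(i)\le k}\vartheta_i>\varepsilon$, and put $p_0=1$. Then $p_{k-1}\ge1-\varepsilon^2\ge3/4$, and
\begin{equation}
L\sum_id_i\ \ge\ p_k(1-p_k)\sum_{j(i)\le k}\tan\vartheta_i .
\label{eq:progress}
\end{equation}

Suppose first that $p_k\ge1/2$. The Cauchy--Schwarz inequality gives $\sum_{j(i)\le k}\vartheta_i^2\ge\varepsilon^2/(2L)$. Since $\cos^2\vartheta\le e^{-\vartheta^2}$ on $[0,\pi/2]$, we get $1-p_k\ge\varepsilon^2/(4L)$. The sum of tangents exceeds $\varepsilon$, so the right-hand side of Eq.~\eqref{eq:progress} is at least $\varepsilon^3/(8L)$.

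Suppose instead that $p_k<1/2$. Level $k$ has at most two factors, and their product is $p_k/p_{k-1}<2/3$. One of them has $\cos^2\vartheta_i<\sqrt{2/3}$, and hence $\sin\vartheta_i>2/5$. The other factor, if present, is at least $u^2$. It follows that $p_k\tan\vartheta_i\ge\frac34u^2\cos\vartheta_i\sin\vartheta_i\ge\frac3{10}u^3$. The right-hand side of Eq.~\eqref{eq:progress} is then at least $3u^3/20>u^3/8$. This proves the claim.

\paragraph{Conclusion.}
If $\Phi>\varepsilon$ held before each of the $T$ steps, the final value would be at most $\pi L-T\gamma+\varepsilon<0$, which is impossible. So $\Phi\le\varepsilon$ at some step. By Eq.~\eqref{eq:step} it can rise afterwards by at most $\varepsilon$. Equation~\eqref{eq:normPhi} now proves Theorem~\ref{thm:train}.

\section{Joint measurements and random axes}
\label{app:twirl}

We prove Lemma~\ref{lem:twirl}. Refining the POVM can only increase the sum to be bounded. We may therefore take $E_o=Dq_o\ket{v_o}\!\bra{v_o}$, with unit vectors $v_o$ and a probability distribution $q_o$ such that $\sum_oq_o\ket{v_o}\!\bra{v_o}=I/D$. By the Cauchy--Schwarz inequality it suffices to show that
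\begin{equation}
\sum_oq_o\,\E|\bra{v_o}Q\ket{v_o}|^2\le(2/3)^b .
\label{eq:second}
\end{equation}

\paragraph{Averaging over the axes.}
For $\psi=\ket v\!\bra v$ we have $|\bra vQ\ket v|^2=\Tr[\psi\,Q\psi Q^\dagger]$. Let the $j$th factor of $SU(2)^b$ rotate the $s_j$ qubits of site $j$ together. Under conjugation, the space of operators splits into orthogonal isotypic components, labelled by integer spins $\bm J=(J_1,\dots,J_b)$. Write $\psi=\sum_{\bm J}\psi_{\bm J}$.

Conjugation by $(\bm n_j\cdot\bm\sigma)^{\otimes s_j}$ is the rotation by $\pi$ about $\bm n_j$, and averaging over $\bm n_j$ is an average over a conjugacy class. By Schur's lemma, this average acts on spin $J_j$ as the character at angle $\pi$ divided by the dimension, namely $(-1)^{J_j}/(2J_j+1)$. Conjugation by $W$ preserves each component and its Hilbert--Schmidt norm. Hence
\begin{equation}
\E|\bra vQ\ket v|^2\le\sum_{\bm J}3^{-\#\{j:\,J_j\ne0\}}\|\psi_{\bm J}\|_2^2=\E_F\|\mathcal G_F(\psi)\|_2^2 .
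\label{eq:randomF}
\end{equation}
Here $F$ is a random set containing each site independently with probability $2/3$. The map $\mathcal G_F$ is the Haar average over the rotations of the sites in $F$, which is the projection onto $J_j=0$ for all $j\in F$.

\paragraph{Averaging over the outcomes.}
Fix $F$. Decompose the Hilbert space under $SU(2)^F$ as $\bigoplus_a\mathcal V_a\otimes\mathcal M_a$, with inequivalent irreducible spaces $\mathcal V_a$ and projectors $\Pi_a$. Then $\mathcal G_F(\psi)=\bigoplus_a(I/\dim\mathcal V_a)\otimes\psi_a$, where $\psi_a\ge0$ and $\Tr\psi_a=\bra v\Pi_a\ket v\le1$. Therefore
\begin{equation}
\|\mathcal G_F(\psi)\|_2^2=\sum_a\frac{\Tr\psi_a^2}{\dim\mathcal V_a}\le\sum_a\frac{\bra v\Pi_a\ket v}{\dim\mathcal V_a}.
\end{equation}
The last expression is linear in $\psi$, so its average over the outcomes is its value on $I/D$:
\begin{equation}
\frac1D\sum_a\dim\mathcal M_a=\prod_{j\in F}2^{-s_j}\binom{s_j}{\lfloor s_j/2\rfloor}\le2^{-|F|}.
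\end{equation}
We used that $s$ qubits contain $\binom{s}{\lfloor s/2\rfloor}$ irreducible representations, counted with multiplicity. Indeed, each contains exactly one state with $S^z=0$ if $s$ is even, or with $S^z=1/2$ if $s$ is odd. For $s\ge1$ this number is at most $2^{s-1}$. Finally $\E_F2^{-|F|}=(\frac13+\frac23\cdot\frac12)^b=(2/3)^b$, which with Eq.~\eqref{eq:randomF} proves Eq.~\eqref{eq:second}.

\section{Single-qubit measurements}
\label{app:local}

We prove Proposition~\ref{prop:local}. Let $\Gamma$ be the partial transpose on the $B$ qubits. Put $\tilde U(\bm n)=\mathrm{CZ}\,U(\bm n)\,\mathrm{CZ}$ and $\chi(\bm n)=\|\tilde U(\bm n)^\Gamma\|_1/4$. The Hilbert--Schmidt norm of $\tilde U(\bm n)^\Gamma$ is $2$, so $\chi(\bm n)\le1$. For $\bm n=(1,0,1)/\sqrt2$,
\begin{equation}
\tilde U(\bm n)^\Gamma=-\tfrac12(XI+IX+ZZ-YY),\qquad\big(\tilde U(\bm n)^\Gamma\big)^2=I+XX ,
\end{equation}
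and so $\chi(\bm n)=1/\sqrt2$. By continuity, $\chi=\E\chi(\bm n)<1$.

Fix the axes. A test on one copy built from adaptive single-qubit measurements has an effect $E$ for which both $E$ and $I-E$ are separable. Thus $0\le E^\Gamma\le I$. The difference $\Delta=\tilde\rho_{L,+}-\tilde\rho_{L,-}=2\bigotimes_j\big(\tilde U(\bm n_j)/4\big)$ is traceless, which gives
\begin{equation}
|\Tr[E\Delta]|=|\Tr[E^\Gamma\Delta^\Gamma]|\le\tfrac12\|\Delta^\Gamma\|_1=\prod_j\chi(\bm n_j).
\end{equation}

For $M$ copies, change $y$ on one copy at a time. At each stage, all other copies and all training states are known states, whose measurement outcomes can be simulated classically. The learner then reduces to a test of the above kind on the one remaining copy. Its acceptance probabilities for $y=+1$ and $y=-1$ therefore differ by at most $M\prod_j\chi(\bm n_j)$. Averaging over the axes gives $M\chi^L$, as claimed.

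\end{document}
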